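\documentclass[aps,floatfix,a4paper]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RI}{{\mathbb{R}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Sharp Semi-Classical Localisation Thresholds for Anharmonic Oscillators
on a Noncommutative Configuration Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a configuration space with noncommutativity parameter $\theta$, the limits
$\hbar\to0$ and $\theta\to0$ cannot be exchanged. For a class of anharmonic
potentials, we determine the phase-space localisation properties along every
path $(\hbar,\theta)\to(0,0)$. Coherent states stay localised if and only if
$\theta^3/\hbar^2\to0$. States of any kind that stay localised exist if and only
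if $\theta^2/\hbar\to0$. We also compute the Wigner functions of the evolved
coherent states at and beyond the first threshold, with error bounds.
\end{abstract}

\maketitle

\section{Introduction}

Benatti and Gouba \cite{BG1,BG2} have investigated how classical mechanics is
recovered from two harmonic oscillators whose coordinates obey
$[\hat X_1,\hat X_2]=i\theta$. In \cite{BG2} they examine the Wigner functions
of coherent states and conclude
\begin{enumerate}
\item that these concentrate at a point of $\RI^4$ if $\theta\to0$ is taken
before $\hbar\to0$, while in the opposite order only a marginal on $\RI^2$ is
left;
\item that, in the opposite order, the time-evolution forces a further
reduction to a static distribution on $\RI$.
\end{enumerate}
These works treat a quadratic Hamiltonian, the two iterated limits and, in
\cite{BG1}, the rays $\hbar\propto\theta$. For general potentials,
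Eftekharzadeh and Hu \cite{EH} argued from the Wigner--Moyal equation that a
classical limit requires $\theta=O(\hbar)$; see also \cite{Sch}. The equations
of motion do become singular when $\theta/\hbar\to\infty$. This leaves open what
their solutions do, and we know of no earlier answer for anharmonic potentials.

In this paper we treat all paths $(\hbar,\theta)\to(0,0)$, without assuming
rotational symmetry. Localisation turns out to survive far beyond
$\theta=O(\hbar)$ and to be lost at two sharp thresholds. At
$\hbar\sim\theta^{3/2}$ coherent states spread along a level curve of the
potential. At $\hbar\sim\theta^2$ localisation becomes impossible for every
state, pure or mixed. We also revisit the two conclusions above. The first
depends on how coherent states are labelled, and the second has to be corrected.

The mechanism is related to known ones. For $\theta\gg\hbar$ the position
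evolves approximately under $V(\hat X)$ alone, as in the Peierls substitution
\cite{Pei,DJT}, with $\theta$ acting as Planck constant and for a time of order
$\theta/\hbar$. The analogous magnetic drift is derived, for bounded drift
times, in \cite{PR}. In one degree of freedom with Planck constant $h$, the time
scales $h^{-1/2}$ of spreading and $h^{-1}$ of revivals are well known
\cite{AP,CRecho,SVT}. The limit distributions were found for free motion on a
circle, in a box and on a torus in \cite{TV,Tru}, and the scale $h^{-1}$ is a
threshold for general states of integrable systems on tori \cite{AFM}. These
results do not apply directly here, because the position is coupled to a second
degree of freedom, and at both thresholds the coupling is not negligible in
norm. Our main task is to control this coupling uniformly in $\hbar$ and $\theta$.

Sect.~\ref{sec2} recalls the model and settles the harmonic case.
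Sect.~\ref{sec3} states and proves the results on anharmonic oscillators, and
Sect.~\ref{sec4} discusses their scope. Auxiliary estimates are collected in the
Appendix.

\section{The Joint Limits of the Noncommutative Harmonic Oscillator}\label{sec2}

We set $m=\omega=1$ and fix a unit of length, so that $\hbar,\theta\in(0,1]$ are
pure numbers. The model is \cite{SGHR}
\begin{equation}\label{model}
[\hat X_i,\hat X_j]=i\theta J_{ij},\quad
[\hat X_i,\hat P_j]=i\hbar\delta_{ij},\quad
[\hat P_i,\hat P_j]=0,\qquad
\hat H=\tfrac12|\hat P|^2+V(\hat X),\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Functions of $\hat X$, or of $\hat r=(\hat X,\hat P)$, are Weyl ordered. We write
$\hat U_t=\e^{-it\hat H/\hbar}$, $\psi_t=\hat U_t\psi$ and
$\hat O(t)=\hat U_t^\dag\hat O\hat U_t$. For a vector of operators,
$\|\hat O\psi\|^2=\sum_j\|\hat O_j\psi\|^2$. Three ratios will occur:
\begin{equation}
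\ve=\frac{\hbar}{\theta},\qquad
\kappa=\frac{\theta^3}{\hbar^2}=\frac{\theta}{\ve^2},\qquad
\beta=\frac{\theta^2}{\hbar}=\frac\theta\ve=\sqrt{\theta\kappa}\ .
\end{equation}
The operators $\hat Y=\hat X+\ve^{-1}J\hat P$ commute with $\hat X$ and satisfy
$[\hat Y_i,\hat Y_j]=-i\theta J_{ij}$. In the Hilbert--Schmidt representation of
\cite{SGHR}, $\hat X$ and $\hat Y$ are left and right multiplication. The Hilbert
space is thus $L^2(\RI)\otimes L^2(\RI)$, with $\hat X$ acting on the first
factor, $\hat Y$ on the second, and $\hat P=\ve J(\hat X-\hat Y)$. Since
$[\hat X,f(\hat X)]=i\theta J\nabla f(\hat X)$ and
$[\hat P,f(\hat X)]=-i\hbar\nabla f(\hat X)$, the Heisenberg equations are
\begin{equation}\label{heis}
\frac{\dd\hat X}{\dd t}=\hat P+\frac1\ve J\nabla V(\hat X),\qquad
\frac{\dd\hat P}{\dd t}=-\nabla V(\hat X),\qquad
\frac{\dd\hat Y}{\dd t}=\hat P\ .
\end{equation}

For $V=|x|^2/2$ the ground state is \cite{SGHR,BG1}
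\begin{equation}\label{ground}
\sqrt{1-q^2}\,\sum_{n\ge0}q^n\,|n\ra\otimes|n\ra,\qquad
q=\frac{\hbar^2}{\mu^2}=1-\frac\theta\mu,\qquad
\mu=\frac{\theta+\sqrt{4\hbar^2+\theta^2}}{2},
\end{equation}
in the Fock bases of $(\hat X_1+i\hat X_2)/\sqrt{2\theta}$ and
$(\hat Y_1-i\hat Y_2)/\sqrt{2\theta}$. Its translates are the coherent states of
\cite{BG1,BG2}. We denote by $\Psi_{r_0}$ the one in which $\hat r$ has mean
$r_0=(x_0,p_0)$. Summing geometric series in \eqref{ground} gives
\begin{equation}\label{var}
{\rm Var}\,\hat X_j={\rm Var}\,\hat Y_j=\frac\mu2\,\frac{1+q^2}{1+q},\qquad
{\rm Var}\,\hat P_j=\frac{\mu q}{1+q},\qquad
\|(\hat r-r_0)\Psi_{r_0}\|^2=\sqrt{4\hbar^2+\theta^2}\ .
\end{equation}
The harmonic evolution maps coherent states to coherent states. In terms of
$\hat X$ and $\hat P$ they are therefore localised along every path and at all
times.

In \cite{BG2} a coherent state is labelled instead by the parameters $(u,v)$ of
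the Weyl operator $\exp\big(i(v\cdot\hat X-u\cdot\hat P)/\mu\big)$. This operator
shifts $(\hat Y,\hat P)$ by $(\hbar/\mu)(u,v)$. Hence the Wigner function
studied there is that of $(\mu/\hbar)(\hat Y,\hat P)$, which has two consequences.
\begin{itemize}
\item By \eqref{var}, it is a Gaussian with variances
$\frac{\mu^3}{2\hbar^2}\frac{1+q^2}{1+q}$ in $u_j$ and $\frac{\mu}{1+q}$ in
$v_j$, where $\max(\hbar,\theta)\le\mu\le\hbar+\theta$. It always concentrates in
$v$. In $u$ it concentrates if $\kappa\to0$, keeps the variance $\kappa_0/2$ if
$\kappa\to\kappa_0\in(0,\infty)$, and escapes to infinity if $\kappa\to\infty$.
The reduction from $\RI^4$ to $\RI^2$ is the last case, and it is due to the
factor $\mu/\hbar$.
\item In the time $\tau=\mu t/\hbar$ used in \cite{BG1,BG2}, \eqref{heis} gives
\begin{equation}\label{labels}
\frac{\dd u}{\dd\tau}=\frac\hbar\mu\,v,\qquad
\frac{\dd v}{\dd\tau}=-\frac\hbar\mu\,u+\frac\theta\mu\,Jv\ .
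\end{equation}
For $\hbar\to0$ at fixed $\theta$ this becomes $\dd v/\dd\tau=Jv$. So the
marginal in $v$ rotates, and no reduction to $\RI$ takes place. The evolution
matrix of \cite{BG1,BG2} assigns the frequencies of the two circular normal modes
to the planes $(u_1,v_1)$ and $(u_2,v_2)$. For $\theta\ne0$ it does not solve
\eqref{labels}, and it breaks the rotational symmetry of $\hat H$.
\end{itemize}

\section{Phase-space localisation along arbitrary paths}\label{sec3}

From now on we use the variables $\hat r=(\hat X,\hat P)$ and the time $t$. The
Wigner function $R_t$ of $\psi_t$ is defined by
$\int\e^{i\zeta\cdot r}R_t(r)\dd r=\la\psi_t,\e^{i\zeta\cdot\hat r}\psi_t\ra$, so
that
\[
\la F\ra_t:=\int_{\RI^4}F(r)R_t(r)\,\dd r=\la\psi_t,F(\hat r)\psi_t\ra\ .
\]
A \emph{test function} $F$ is either a Schwartz function on $\RI^4$ or a
polynomial of degree at most two in $x$. We fix $T>0$ and $r_0=(x_0,p_0)$.
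Limits are taken along an arbitrary sequence $(\hbar,\theta)\to(0,0)$, whose
index we omit.

\begin{definition}
A sequence of states stays localised if the mean of $\hat r$ at $t=0$ tends to
$r_0$ and the variances of the four components of $\hat r(t)$ tend to $0$,
uniformly for $t\in[0,T]$.
\end{definition}

In that case $R_t$ approaches a moving Dirac delta, because
$|\la F\ra_t-F(r)|\le C_F\|(\hat r-r)\psi_t\|$ for Schwartz functions $F$.

\subsection{Noncommutative anharmonic oscillator: localisation properties}

We make the following assumptions.
\begin{itemize}
\item[(H1)] $V$ is real and smooth, its derivatives of order $\ge2$ are bounded,
and $V(x)\ge c|x|^2-C$ with $c>0$.
\item[(H2)] The level set $\Gamma=\{V=E_0\}$, where $E_0=V(x_0)$, is connected
and contains no critical point of $V$.
\end{itemize}
Put
\begin{equation}
V_\ve(x)=V(x)+\ve\,p_0\cdot Jx,\qquad E_\ve=V_\ve(x_0)\ .
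\end{equation}
For small $\ve\ge0$ and $E$ near $E_0$, the set $\{V_\ve=E\}$ is a single closed
orbit of $\dot x=J\nabla V_\ve(x)$. Let $\nu_\ve(E)>0$ be its angular frequency;
primes will denote derivatives in $E$. The last assumption expresses
anharmonicity.
\begin{itemize}
\item[(H3)] $\nu_0'(E_0)\neq0$.
\end{itemize}
For example, (H1)--(H3) hold for $V=|x|^2/2+\lambda\e^{-|x|^2/2}$ with
$0<|\lambda|<1$ and any $x_0\ne0$, and they persist under small smooth
perturbations of compact support.

\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H3)} and let $(\hbar,\theta)\to(0,0)$.
\begin{itemize}
\item[(i)] The coherent states $\Psi_{r_0}$ stay localised if and only if
$\theta^3/\hbar^2\to0$.
\item[(ii)] There is a sequence of states, pure or mixed, that stays localised
if and only if $\theta^2/\hbar\to0$.
\end{itemize}
\end{theorem}

Paths with $\theta/\hbar$ bounded are covered by a standard argument. If $r(t)$
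solves the classical version of \eqref{heis} with $r(0)=r_0$, then \eqref{var}
and \eqref{gron2} in the Appendix give
\begin{equation}\label{easy}
\|(\hat r-r(t))\hat U_t\Psi_{r_0}\|\le
(4\hbar^2+\theta^2)^{1/4}\,\e^{C(1+\theta/\hbar)t}\ .
\end{equation}
This bound is useless once $\theta/\hbar\gg\ln(1/\theta)$. To describe the
remaining paths, parametrise $\Gamma$ by the $2\pi$-periodic solution $\gamma$ of
$\nu_0(E_0)\,\dd\gamma/\dd\phi=J\nabla V(\gamma)$, $\gamma(0)=x_0$, and set
\begin{equation}
F_k=\int_0^{2\pi}\frac{\dd\phi}{2\pi}\,\e^{-ik\phi}F(\gamma(\phi),p_0),\qquad
\alpha(t)=\frac{t\,\nu_\ve(E_\ve)}{\ve},\qquad
\Sigma=|\nu_0'(E_0)|\,|\nabla V(x_0)|\ .
\end{equation}
Thus $F_0$ is the mean of $F$ in the distribution on $\Gamma\times\{p_0\}$ that
is uniform in $\phi$.

\begin{theorem}\label{thm2}
Assume {\rm(H1)--(H3)}, let the initial state be $\Psi_{r_0}$, and let $F$ be a
test function. There are $\ve_0,\theta_0,C>0$ such that the following holds for
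$\ve\le\ve_0$ and $\theta\le\theta_0$.
\begin{itemize}
\item[(a)] For all $t\in[0,T]$,
\begin{equation}\label{wrapped}
\left|\la F\ra_t-\int_\RI\frac{\dd w}{\sqrt\pi}\,\e^{-w^2}
F\Big(\gamma\big(\alpha(t)+\Sigma\,t\sqrt\kappa\,w\big),p_0\Big)\right|
\le C\left(\frac\hbar\theta+\frac{\theta^2}{\hbar}\right).
\end{equation}
\item[(b)] However small $\hbar$ is,
\begin{equation}\label{meansq}
\int_0^T\big|\la F\ra_t-F_0\big|^2\,\dd t\le
C\left(\frac{\hbar}{\theta^{3/2}}+\sqrt\theta\right).
\end{equation}
\item[(c)] Let $(\hbar,\theta)\to(0,0)$ with $\beta\to\beta_0\in(0,\infty)$, and
let $0<t<T$. With all functions of $E$ evaluated at $E_0$, put
\[
t_R=\frac{2\pi}{\beta_0\,\nu_0|\nu_0'|},\qquad
\Lambda=\frac{\pi|\nabla V(x_0)|^2\,(\nu_0\nu_0')'}{\nu_0^2\,\nu_0'}\ .
\]
If $t/t_R$ is irrational, then $\la F\ra_t\to F_0$. If $t/t_R=l/k$ with positive
integers $l,k$, there are times $t'\to t$ such that
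$|\la F\ra_{t'}|\to(1+l^2\Lambda^2)^{-1/4}$ whenever
$F(\gamma(\phi),p_0)=\e^{ik\phi}$, although then $F_0=0$.
\end{itemize}
\end{theorem}

\begin{remark}
On the paths $\hbar=\theta^a$, $a>0$, \eqref{easy} and Theorem~\ref{thm2} give
the following asymptotic Wigner functions.
\begin{center}\upshape
\begin{tabular}{c|l}
$a<1$ & Dirac delta on the Newtonian trajectory\\
$a=1$ & Dirac delta on the classical solution of \eqref{heis} with $\ve=1$\\
$1<a<3/2$ & Dirac delta at $(\gamma(\alpha(t)),p_0)$\\
$a=3/2$ & Gaussian wrapped around $\Gamma$, of angular variance $\Sigma^2t^2/2$\\
$3/2<a<2$ & uniform on $\Gamma\times\{p_0\}$ at every $t>0$\\
$a=2$ & uniform at irrational $t/t_R$, partial revivals near rational $t/t_R$\\
$a>2$ & uniform, in mean square over time
\end{tabular}
\end{center}
Taking $\theta\to0$ first and then $\hbar\to0$ gives the Newtonian trajectory,
by \eqref{easy}. The opposite order gives the static distribution on
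$\Gamma\times\{p_0\}$, by \eqref{meansq}.
\end{remark}

\subsection{Anharmonic dynamics: reduction to one degree of freedom}

In this subsection $\ve$ and $\theta$ are small and $|t|\le T$. Constants depend
on $V$, $x_0$, $T$, the test function and an upper bound for $|p_0|$, but not on
$\hbar$ or $\theta$. Those in $C_k$ and $O_k$ grow at most polynomially in the
integer $k$. We use the facts (W1)--(W4) listed in the Appendix. Computations
are done on Schwartz vectors, and the estimates extend by density.

Let $y_0=x_0+\ve^{-1}Jp_0$, $\tilde Y=\hat Y-y_0$, $\hat E=V_\ve(\hat X)$ and
$\hat Q=\hat P-p_0$. Up to an additive constant, which we drop,
\begin{equation}\label{split}
\hat H=\hat E-\ve\,p_0\cdot J\tilde Y+\tfrac12|\hat Q|^2,\qquad
\hat Q=\ve J(\hat X-x_0-\tilde Y)\ .
\end{equation}
We measure vectors with the norm
\[
N(\xi)=\|\xi\|+\big\||\hat X|^2\xi\big\|+\big\||\tilde Y|^2\xi\big\|\ .
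\]
Writing $\hat X$ and $\tilde Y$ in terms of creation and annihilation operators,
one sees that $\|\hat O\xi\|\le CN(\xi)$ for every monomial $\hat O$ of degree
$\le2$ in them. By (W4), and because $\hat E$ commutes with $\tilde Y$, we also
have $N(u(\hat E)\xi)\le CN(\xi)$ whenever $|u|\le1$.

The first lemma shows that $\hat E$ is conserved up to $O(\ve^2)$, one order
better than the size of its time derivative suggests.

\begin{lemma}\label{lem1}
For $u\in C_c^\infty(\RI)$, written as $u(E)=\int\tilde u(s)\e^{isE}\dd s$,
\begin{gather}
N(\xi_t)\le CN(\xi),\qquad \|\hat Q\xi_t\|\le C\ve N(\xi),\qquad
\|(\hat E(t)-\hat E)\xi\|\le C\ve^2N(\xi),\label{apriori}\\
\|(u(\hat E(t))-u(\hat E))\xi\|\le C\ve^2N(\xi)\int|s\,\tilde u(s)|\,\dd s\ .
\label{apriori2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|\hat H\xi_t\|=\|\hat H\xi\|\le CN(\xi)$. Hence \eqref{split} and (W4)
give $\||\hat X|^2\xi_t\|\le CN(\xi)+C\ve N(\xi_t)$. For small $\ve$ it follows
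that $N(\xi_t)\le CN(\xi)+C\||\tilde Y|^2\xi_t\|$. By \eqref{heis}, the time
derivative of $|\tilde Y|^2$ is $\tilde Y\cdot\hat P+\hat P\cdot\tilde Y$, a
quadratic polynomial in $\hat X,\tilde Y$ with bounded coefficients. So
$N(\xi_t)\le CN(\xi)+C|\int_0^tN(\xi_s)\dd s|$, and Gronwall's lemma gives the
first bound. The second follows from \eqref{split}, as does
$\||\hat Q|^2\xi_t\|\le C\ve^2N(\xi)$.

Conservation of $\hat H$, the last equation in \eqref{heis} and
$p_0\cdot Jp_0=0$ give
\[
\hat E(t)-\hat E=\tfrac12|\hat Q|^2-\tfrac12|\hat Q(t)|^2
+\ve\int_0^tp_0\cdot J\hat Q(s)\,\dd s\ ,
\]
which proves the third bound. For \eqref{apriori2}, apply it to the vectors
$\e^{is'\hat E}\xi$ in
\[
\e^{is\hat E(t)}-\e^{is\hat E}
=i\int_0^s\e^{i(s-s')\hat E(t)}\,(\hat E(t)-\hat E)\,\e^{is'\hat E}\,\dd s'\ .
\qedhere
\]
\end{proof}

Choose $\delta>0$ such that, for small $\ve$, the region
$|V_\ve-E_0|\le4\delta$ is an annulus of closed orbits on which
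$|\nu_\ve'|\ge c>0$. On this annulus there is an angle $\phi_\ve$, smooth in
$(\ve,x)$, with $\phi_\ve(x_0)=0$, that advances at the rate $\nu_\ve(V_\ve)$
along the orbits. We cut $\nu_\ve$ off outside $|E-E_0|\le3\delta$, so that
$\nu_\ve\in C_c^\infty(\RI)$. Let $\chi$ be real, smooth, supported in
$|E-E_0|\le2\delta$ and equal to $1$ on $|E-E_0|\le\delta$. Define
\begin{equation}
z_k=\chi(V_\ve)\,\e^{ik\phi_\ve},\quad \hat Z_k=z_k(\hat X),\quad
\Omega_k=k\nu_\ve+\frac{\theta k^2}{2}\nu_\ve\nu_\ve',\quad
\hat S_k^t=\e^{it\Omega_k(\hat E)/\ve}\ .
\end{equation}
By (W2), $\|\hat Z_k\|\le C_k$. The next lemma solves the Heisenberg equation for
$\hat Z_k$ over the whole interval $|t|\le T$, which contains a number of
revolutions of order $1/\ve$.

\begin{lemma}\label{lem2}
$\|\hat Z_k(t)\xi-\hat Z_k\hat S_k^t\xi\|\le C_k\,|t|\,(\ve+\theta\beta)\,N(\xi)$.
\end{lemma}

\begin{proof}
With $\{f,g\}=\nabla f\cdot J\nabla g$ we have
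$\{z_k,V_\ve\}=ik\,\nu_\ve(V_\ve)z_k$. By (W1) and (W2), $[\hat E,\hat Z_k]$ has
the symbol $\theta k\,\nu_\ve(V_\ve)z_k$, up to $O_k(\theta^3)$ in operator norm.
By (W1)--(W3), $\hat Z_k\nu_\ve(\hat E)$ has the symbol
$(\nu_\ve-\frac{\theta k}{2}\nu_\ve\nu_\ve')(V_\ve)\,z_k$ up to $O_k(\theta^2)$,
and $\hat Z_k(\nu_\ve\nu_\ve')(\hat E)$ has the symbol
$(\nu_\ve\nu_\ve')(V_\ve)\,z_k$ up to $O_k(\theta)$. Since
$\theta^3/\hbar=\theta\beta$,
\begin{equation}\label{ladder}
\frac i\hbar[\hat E,\hat Z_k]=\frac i\ve\,\hat Z_k\,\Omega_k(\hat E)
+O_k(\theta\beta)\ .
\end{equation}
The second term of $\hat H$ in \eqref{split} commutes with $\hat Z_k$. For the
third,
\[
\frac{i}{2\hbar}\big[|\hat Q|^2,\hat Z_k\big]
=\nabla z_k(\hat X)\cdot\hat Q-\frac{i\hbar}{2}\Delta z_k(\hat X)\ .
\]
Put $\eta=\hat S_k^{t-s}\xi$, so that $N(\eta)\le CN(\xi)$. Using
\eqref{apriori} and $\hbar\le\ve$, we obtain
\[
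\frac{\dd}{\dd s}\,\hat Z_k(s)\hat S_k^{t-s}\xi
=\frac i\ve\,\hat Z_k(s)\big[\Omega_k(\hat E(s))-\Omega_k(\hat E)\big]\eta
+O_k\big((\ve+\theta\beta)N(\xi)\big)\ .
\]
By \eqref{apriori2} the first term is $O_k(\ve N(\xi))$. Integrating from $0$ to
$t$ proves the claim.
\end{proof}

\begin{lemma}\label{lem3}
Let $\|\psi\|=1$ and $N(\psi)\le C$. Put
$d=\|(\hat X-x_0)\psi\|+\|(\hat E-E_\ve)\psi\|$ and
$c_k(t)=\la\psi,\hat Z_k(t)\psi\ra$. For every test function,
\begin{align}
\la F\ra_t&=\sum_{k\in\mathbb Z}F_k\,c_k(t)+O(\ve+d),\label{series}\\
c_k(t)&=\la\psi,\hat S_k^t\psi\ra+O_k(\ve+d+\theta\beta)\ .\label{ck}
\end{align}
\end{lemma}

\begin{proof}
Let $f=F(\cdot,p_0)$. For a Schwartz function $F$, insert
$\e^{i(\zeta\cdot\hat X+\zeta'\cdot\hat Q)}
=\e^{i\hbar\zeta\cdot\zeta'/2}\e^{i\zeta\cdot\hat X}\e^{i\zeta'\cdot\hat Q}$
in its Fourier representation. Then \eqref{apriori} gives
$\la F\ra_t=\la\psi_t,f(\hat X)\psi_t\ra+O(\ve)$.

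Let $f_k^\ve$ be the Fourier coefficients of $f$ on $\{V_\ve=E_\ve\}$ with
respect to $\phi_\ve$. By smoothness in $\ve$,
$|f_k^\ve-F_k|\le C_n\ve(1+|k|)^{-n}$ for every $n$. The function
$f-\sum_kf_k^\ve z_k$ vanishes on this regular level set. It therefore equals
$g\,(V_\ve-E_\ve)$, with $g$ bounded in $S^0$ by (H1). By (W1), its quantisation
is $g(\hat X)(\hat E-E_\ve)$ plus $\theta$ times an operator with symbol bounded
in $S^2$. By Lemma~\ref{lem1}, (W2) and (W4), its mean in $\psi_t$ is
$O(d+\ve^2+\theta)$. As $d\ge\sqrt\theta$ by the uncertainty relation,
\eqref{series} follows.

Finally, $z_k(x_0)=1$ and \eqref{lip} give
$\|(\hat Z_k^\dag-1)\psi\|\le C_kd$. So \eqref{ck} follows from
Lemma~\ref{lem2}.
\end{proof}

\subsection{Coherent states: spreading and revivals}

Let $\varphi$ and $\varphi'$ be the ground states of $|\hat X-x_0|^2$ and
$|\tilde Y|^2$. Since $q\le\ve^2$, \eqref{ground} gives
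$N(\Psi_{r_0}-\varphi\otimes\varphi')\le C\ve^2$. By Lemma~\ref{lem1}, replacing
$\Psi_{r_0}$ with $\psi=\varphi\otimes\varphi'$ changes $\la F\ra_t$ by
$O(\ve^2)$. We make this replacement, so that $d=O(\sqrt\theta)$ in
Lemma~\ref{lem3}.

We need the distribution of $\hat E$ in $\varphi$. Put
$\sigma^2=|\nabla V_\ve(x_0)|^2/2$. It is proved in the Appendix that, for some
$c>0$ and every interval $I$,
\begin{gather}
G(u):=\la\varphi,\e^{iu(\hat E-E_\ve)/\sqrt\theta}\varphi\ra
=\e^{-\sigma^2u^2/2}+O(\sqrt\theta)\quad\hbox{for }|u|\le c/\sqrt\theta,
\label{clt}\\
\|1_I(\hat E)\varphi\|^2\le C\big(|I|/\sqrt\theta+\sqrt\theta\big)\ .\label{conc}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
Both terms on the left of \eqref{wrapped} are bounded, so we may assume
$\beta\le1$. By Taylor's formula,
\[
\big|\Omega_k(E)-k\nu_\ve(E_\ve)-k\nu_\ve'(E_\ve)(E-E_\ve)\big|
\le C_k\big(\theta+(E-E_\ve)^2\big)\ .
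\]
The mean of the right-hand side in $\varphi$ is $O_k(\theta)$. Since
$\sqrt\theta=\sqrt{\ve\beta}\le\ve+\beta$, \eqref{ck} becomes
\[
c_k(t)=\e^{ik\alpha(t)}\,G\big(kt\,\nu_\ve'(E_\ve)\sqrt\kappa\big)
+O_k(\ve+\beta)\ .
\]
As $|G|\le1$, \eqref{clt} holds for all $u$ with the error
$O(\sqrt\theta(1+|u|))$, which here is $O_k(\sqrt\theta+\beta)$. Moreover
$2\sigma^2\nu_\ve'(E_\ve)^2=\Sigma^2(1+O(\ve))$, and
$\sup_{s\ge0}|\e^{-s(1+O(\ve))}-\e^{-s}|=O(\ve)$. Hence
\[
c_k(t)=\e^{ik\alpha(t)-k^2\Sigma^2t^2\kappa/4}+O_k(\ve+\beta)\ .
\]
Inserted in \eqref{series}, the leading terms form the Fourier series of the
integral in \eqref{wrapped}. The errors are summable because $F_k$ decays faster
than any power of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
Taking $F=1$ in \eqref{series} gives $c_0=1+O(\ve+\sqrt\theta)$. By Minkowski's
inequality it is enough to show, for $k\ne0$, that
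\begin{equation}\label{ckL2}
\int_0^T|c_k(t)|^2\dd t\le C_k\big(\ve/\sqrt\theta+\sqrt\theta\big)\ .
\end{equation}
Divide $[0,T]$ into equal intervals whose length $L$ lies between
$\frac12\min(T,1/\beta)$ and $\min(T,1/\beta)$. We claim that for each such
interval $[t_0,t_0+L]$ there is a vector $\eta$, with $\|\eta\|\le C_k$, such that
\begin{equation}\label{window}
c_k(t_0+s)=\la\eta,\hat S_k^s\varphi\ra+O_k(\ve+\sqrt\theta),\qquad0\le s\le L\ .
\end{equation}
\begin{itemize}
\item If $\beta\le\theta^{-1/2}$, this is \eqref{ck} with
$\eta=\hat S_k^{-t_0}\varphi$.
\item If $\beta>\theta^{-1/2}$, omit $\frac12|\hat Q|^2$ from \eqref{split}. The
resulting evolution is $\e^{-it\hat E/\hbar}$ times a translation of $\tilde Y$
by $tp_0$, and it keeps $N$ bounded. By Duhamel's formula the omission changes
$\psi_t$ by at most $C\ve^2/\hbar=C/\beta\le C\sqrt\theta$. So
$c_k(t)=\la\varphi,\hat Z_k^0(t)\varphi\ra+O_k(\sqrt\theta)$, where
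$\hat Z^0_k(t)=\e^{it\hat E/\hbar}\hat Z_k\e^{-it\hat E/\hbar}$. By
\eqref{ladder}, the $s$-derivative of $\hat Z_k^0(t_0+s)\hat S_k^{-s}$ is
$O_k(\theta\beta)$. As $\beta L\le1$, \eqref{window} holds with
$\eta=\hat Z_k^0(t_0)^\dag\varphi$.
\end{itemize}
Let $\hat A=k\nu_\ve(\hat E)/\ve$. Since $\beta s\le1$ and
$\|(\hat E-E_\ve)\varphi\|=O(\sqrt\theta)$, the vector $\hat S_k^s\varphi$ equals
$\e^{is\hat A}\varphi$ up to a phase and an error $O_k(\sqrt\theta)$. By
\eqref{wiener} in the Appendix, the mean of $|\la\eta,\e^{is\hat A}\varphi\ra|^2$
over $[0,L]$ is at most $C_k\sup_{|I|=1/L}\|1_I(\hat A)\varphi\|^2$.

The energies with $|E-E_0|>\delta$ have probability $O(\theta)$ in $\varphi$, by
Chebyshev's inequality. On the remaining ones $|\nu_\ve'|\ge c$, so
$k\nu_\ve(E)/\ve\in I$ confines $E$ to an interval of length at most
$C\ve/L\le C(\ve+\theta)$. By \eqref{conc} the supremum is
$O(\ve/\sqrt\theta+\sqrt\theta)$. Summing over the time intervals gives
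\eqref{ckL2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(c)]
Let $h=\nu_\ve\circ V_\ve$ and $s=kt\beta$, which is bounded for fixed $k$. By
(W3), \eqref{ck} and the same treatment of the $k^2$ term of $\Omega_k$ as above,
\[
|c_k(t)|=|\la\varphi,\e^{ish(\hat X)/\theta}\varphi\ra|+o(1)\ .
\]
Near $\Gamma$, the flow of $h$ at time $-s$ is
$(E,\phi_\ve)\mapsto(E,\phi_\ve-s\,(\nu_\ve\nu_\ve')(E))$. By (W5), the evolved
vector is, up to $O(\sqrt\theta)$, a Gaussian centred at the image of $x_0$. Its
covariance is $\frac\theta2MM^T$, where $M$ is the Jacobian matrix of this flow
at $x_0$.

If $t/t_R$ is irrational and $k\neq0$, the centre stays at a positive distance
from $x_0$. Then $c_k(t)\to0$, and \eqref{series} gives $\la F\ra_t\to F_0$ by
dominated convergence.

If $t/t_R=l/k$, take $t'=2\pi l/\big(k\beta|\nu_\ve\nu_\ve'|(E_\ve)\big)$. The
centre is then exactly $x_0$, and with $g=\nabla V_\ve(x_0)$,
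\[
M=1-kt'\beta\,\frac{(\nu_\ve\nu_\ve')'}{\nu_\ve}(E_\ve)\,(Jg)\,g^T,\qquad
\det\frac{1+MM^T}{2}\to1+l^2\Lambda^2\ .
\]
The squared modulus of the overlap of two vectors is $2\pi\theta$ times the
integral of the product of their Wigner functions. For our two Gaussians this is
$\det\big((1+MM^T)/2\big)^{-1/2}$, and \eqref{series} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(i)]
Let $\kappa\to0$. Passing to subsequences, we may assume that $\ve$ is bounded
below or that $\ve\to0$. In the first case \eqref{easy} applies. In the second,
$\beta=\sqrt{\theta\kappa}\to0$. Then \eqref{wrapped} with $F=x_j$ and $F=|x|^2$
shows that the position variances vanish uniformly in $t$. The momentum
variances vanish by \eqref{apriori}.

Conversely, let $\kappa\to\kappa_0\in(0,\infty]$ along a subsequence. Then
$\ve\to0$. If $\kappa_0<\infty$, then $\beta\to0$, and we may assume that
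$\alpha(T)$ converges modulo $2\pi$. By \eqref{wrapped}, the total position
variance at time $T$ tends to that of a distribution whose support is all of
$\Gamma$, so its limit is positive. If $\kappa_0=\infty$, \eqref{meansq} gives
the same conclusion for almost every $t$ along a further subsequence.
\end{proof}

\subsection{Arbitrary states: the second threshold}

Spreading is caused by the width of the distribution of $\hat E$. We first
reduce this width, at the cost of a longer initial packet.

\begin{proof}[Proof of Theorem~\ref{thm1}(ii), sufficiency]
Let $\beta\to0$. For the terms of the sequence with $\ve\ge\theta^{1/4}$ we have
$\kappa\le\sqrt\theta$, and we use $\Psi_{r_0}$. So we may assume $\ve\to0$. Put
$\ell=\beta^{1/4}\ge\theta^{1/4}$ and
$\varphi_s=\e^{-is(\hat E-E_\ve)/\theta}\varphi$. For bounded $w$ supported in
$[-1,1]$, define $\varphi[w]=\int w(s/\ell)\varphi_s\,\dd s$. By \eqref{clt},
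\[
\la\varphi_s,\varphi_{s'}\ra=\e^{-\sigma^2(s-s')^2/2\theta}+O(\sqrt\theta)
\qquad\hbox{for }|s|,|s'|\le\ell\ .
\]
Hence $\|\varphi[w]\|^2\le C\|w\|_\infty^2\,\ell\sqrt\theta$. Fix a smooth such
$w\ge0$ with $w(0)=1$. The same formula gives
$\|\varphi[w]\|^2\ge c\,\ell\sqrt\theta$ for small $\ell$.

An integration by parts gives
$(\hat E-E_\ve)\varphi[w]=-i(\theta/\ell)\,\varphi[\dd w/\dd s]$. By
\eqref{gron1}, $(\hat X-x_0)\varphi_s=(x_s-x_0)\varphi_s+O(\sqrt\theta)$, where
$x_s$ is the orbit of $V_\ve$ through $x_0$ and $|x_s-x_0|\le C\ell$. We apply
the upper bound above to the weights $w(s)(x_{\ell s}-x_0)$. The unit vector
$\psi=\varphi[w]\otimes\varphi'/\|\varphi[w]\|$ then satisfies
\[
\|(\hat E-E_\ve)\psi\|\le C\theta/\ell,\qquad
\|(\hat X-x_0)\psi\|\le C\big(\ell+\ell^{1/2}\theta^{1/4}\big)\le C\ell\ ,
\]
and $N(\psi)\le C$ by (W4). Since
$|\Omega_k(E)-k\nu_\ve(E_\ve)|\le C_k(\theta+|E-E_\ve|)$, Lemma~\ref{lem3} gives
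\[
\la F\ra_t=F\big(\gamma(\alpha(t)),p_0\big)+O(\ve+\ell+\beta/\ell)\ .
\]
The error tends to $0$. Together with \eqref{apriori}, this shows that $\psi$
stays localised.
\end{proof}

When $\beta$ does not vanish, the angles at two different times obey a Weyl
commutation relation with a non-trivial phase. They cannot both be sharp. Since
an arbitrary state need not have $N$ bounded, we prove this relation locally in
$\hat Y$ and then sum the pieces.

\begin{proof}[Proof of Theorem~\ref{thm1}(ii), necessity]
Suppose that $\beta\ge\beta_0>0$ along a subsequence; then $\ve\to0$. Fix
$s_0\in(0,\beta_0T]$ such that $\vartheta=s_0(\nu_0\nu_0')(E_0)$ satisfies
$0<|\vartheta|<\pi$, and put $t=s_0/\beta\le T$. Let $\hat Z$ be the quantisation
of $\chi(V)\e^{i\phi_0}$, so that $\|\hat Z-\hat Z_1\|\le C\ve$. Set
\[
\hat K=\hat Z(t)^\dag\,\hat Z\,\hat Z(t)-\e^{-i\vartheta}\ .
\]

Assume that some states stay localised. Then there are points $x_*$ and unit
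vectors $\psi$ with
\begin{equation}\label{hyp}
\|(\hat r-r_0)\psi\|^2+\|(\hat X-x_*)\psi_t\|^2\to0\ .
\end{equation}
For a density matrix, take an eigenvector on which this expression does not
exceed its mean. By \eqref{lip}, $\hat Z\psi=\psi+o(1)$ and
$\hat Z(t)\psi=z_*\psi+o(1)$, with $z_*$ a bounded number. Thus
$\la\psi,\hat K\psi\ra=|z_*|^2-\e^{-i\vartheta}+o(1)$, whose imaginary part tends
to $\sin\vartheta\neq0$. We reach a contradiction by showing that
$\la\psi,\hat K\psi\ra\to0$.

\emph{Step 1: a local estimate.} Let $\mathcal D=\{y\in\RI^2:\ve|y-y_0|\le1\}$.
For $y\in\mathcal D$, replace $p_0$ by $p=\ve J(x_0-y)$ in the constructions of
Lemmas~\ref{lem1} and \ref{lem2}. This replaces $y_0$ by $y$ and $N$ by a norm
$N_y$, and leaves $\hat K$ unchanged. The constants are uniform because
$|p-p_0|\le1$. Let $\approx$ denote equality up to a vector of norm at most
\begin{equation}\label{err}
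C\big((\ve+\theta)N_y(\xi)+\|(\hat X-x_0)\xi\|\big)\ .
\end{equation}
As $t\theta\beta=s_0\theta$, Lemma~\ref{lem2} gives
$\hat Z(t)\xi\approx\hat Z\hat S_1^t\xi$. By (W3),
$\hat S_1^t=\e^{is_0h(\hat X)/\theta}+O(\theta)$ with $h=\Omega_1\circ V_\ve$. The
flow of $h$ at time $-s_0$ moves $x_0$ through the angle
$-\vartheta+O(\ve+\theta)$. So \eqref{gron1} and \eqref{lip} give
$\hat Z\hat S_1^t\xi\approx\e^{-i\vartheta}\hat S_1^t\xi$. Combining these two
relations,
\[
\hat Z\hat Z(t)\xi\approx\e^{-i\vartheta}\hat Z\hat S_1^t\xi
\approx\e^{-i\vartheta}\hat Z(t)\xi\ .
\]
By (W1)--(W3), \eqref{apriori2} and \eqref{lip}, we also have
$\hat Z(t)^\dag\hat Z(t)\xi\approx\chi^2(\hat E(t))\xi
\approx\chi^2(\hat E)\xi\approx\xi$. Therefore $\|\hat K\xi\|$ is bounded by
\eqref{err}. Moreover $N_y(\hat K\xi)\le CN_y(\xi)$, because $\hat U_{\pm t}$,
$\hat Z$ and $\hat Z^\dag$ are bounded in the norm $N_y$.

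\emph{Step 2: decomposition of $\psi$.} Let $\hat O$ be a positive trace-class
operator on the second factor and $\hat O_y$ its translate by $y$. The
orthogonality relations for Weyl operators \cite{CRbook} read
\begin{equation}\label{moyal}
\int_{\RI^2}\hat O_y\,\dd y=2\pi\theta\,{\rm Tr}(\hat O)\,\hat1\ .
\end{equation}
Put $\hat\Pi_y=1_{[0,1]}(|\hat Y-y|^2)$ and $\hat A_y=1+|\hat Y-y|^2$. The
eigenvalues of $|\hat Y|^2$ are $\theta(2n+1)$. Hence
$\int\hat\Pi_y\dd y=c_\theta\hat1$ with $c_\theta\to\pi$, and
$\int\hat A_y^{-3/2}\dd y\le C$.

Let $\psi'=1_{[0,1]}(|\hat X-x_0|^2)\psi$ and $\xi_y=\hat\Pi_y\psi'$. By
\eqref{hyp}, $\|\psi-\psi'\|\to0$. We have $c_\theta\psi'=\int\xi_y\dd y$,
$N_y(\xi_y)\le C\|\xi_y\|$, and
\[
\int\|\xi_y\|^2\dd y\le c_\theta,\qquad
\int\|(\hat X-x_0)\xi_y\|^2\dd y\le c_\theta\|(\hat X-x_0)\psi\|^2\to0\ .
\]
By Step 1, $I_1=\int_{\mathcal D}\|\hat K\xi_y\|^2\dd y\to0$, while
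$I_2=\int_{\mathcal D}\|\hat A_y\hat K\xi_y\|^2\dd y$ is bounded. We now use
$\|\hat A_y^{3/4}\eta\|\le\|\eta\|^{1/4}\|\hat A_y\eta\|^{3/4}$ and the
inequalities of Cauchy--Schwarz and H\"older:
\[
\Big|\int_{\mathcal D}\la\psi,\hat K\xi_y\ra\,\dd y\Big|^2
\le\int\|\hat A_y^{-3/4}\psi\|^2\dd y
\int_{\mathcal D}\|\hat A_y^{3/4}\hat K\xi_y\|^2\dd y
\le C\,I_1^{1/4}I_2^{3/4}\to0\ .
\]

It remains to treat the complement $\mathcal D^c$. We have
$|y-y_0|\,\|\xi_y\|\le\|\hat\Pi_y\tilde Y\psi'\|+\|\hat\Pi_y(\hat Y-y)\psi'\|$.
By \eqref{moyal}, the squares of these two terms have integrals at most
$c_\theta\|\tilde Y\psi\|^2$ and $c_\theta$. Since
$0\le\int_{\mathcal D^c}\hat\Pi_y\dd y\le c_\theta$,
\[
\Big\|\int_{\mathcal D^c}\xi_y\,\dd y\Big\|^2
\le c_\theta\int_{\mathcal D^c}\|\xi_y\|^2\dd y
\le c_\theta\,\ve^2\!\int|y-y_0|^2\|\xi_y\|^2\dd y
\le C\ve^2\big(\|\tilde Y\psi\|^2+1\big)\ .
\]
This tends to $0$, because
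$\ve\|\tilde Y\psi\|\le\|\hat Q\psi\|+\ve\|(\hat X-x_0)\psi\|\to0$ by
\eqref{split} and \eqref{hyp}. As $\|\hat K\|\le C$, we conclude that
$\la\psi,\hat K\psi\ra\to0$.
\end{proof}

\section{Concluding remarks}\label{sec4}

For the harmonic oscillator, coherent states are localised in position and
momentum however $\hbar$ and $\theta$ vanish, and a non-trivial dynamics survives
$\hbar\to0$. An arbitrarily weak anharmonicity satisfying (H3) changes this. When
$\hbar\ll\theta^{3/2}$, the Wigner function of a coherent state becomes, in mean
square over time, a static distribution on a closed curve. This loss of dynamics
does not depend on how the states are labelled. Narrowing the energy
distribution restores localisation as long as $\hbar\gg\theta^2$, and no choice
of state does so beyond that point.

The proofs use potentials of quadratic growth and a connected, regular level
curve. Faster growth, separatrices and tunnelling between different components of
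a level set are not covered. For $\hbar\ll\theta^2$ we have identified the Wigner
function only in mean square over time. Theorem~\ref{thm2}(c) shows that locally
uniform convergence in time already fails at $\hbar\sim\theta^2$.

\section{Appendix}

\subsection{Weyl calculus}

The pair $\hat X_1,\hat X_2$ is canonical with Planck constant $\theta$. Let
$S^m$ be the space of smooth $f$ on $\RI^2$ with
$|\partial^nf(x)|\le C_n(1+|x|)^m$ for all multi-indices $n$. Let $\Phi^h_s$ be
the flow of $\dot x=J\nabla h$. We use the following standard facts for small
$\theta$. For (W1)--(W4) see \cite[Chs.~7, 8]{DS}, and for (W5) see
\cite{Hepp} and \cite[Ch.~4]{CRbook}. The constants depend only on finitely many
seminorms of the symbols and on the constants in (H1), so they are uniform in
small $\ve$.
\begin{itemize}
\item[(W1)] For $f\in S^m$ and $g\in S^{m'}$, the product $f(\hat X)g(\hat X)$
has the symbol $fg+\frac{i\theta}2\{f,g\}+\theta^2\rho$, and the commutator has
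the symbol $i\theta\{f,g\}+\theta^3\rho'$. Here $\rho,\rho'$ are bounded in
$S^{m+m'}$, and they vanish if $f$ or $g$ is affine.
\item[(W2)] For $f\in S^0$, $\|f(\hat X)\|\le C$.
\item[(W3)] For $u\in C_c^\infty(\RI)$,
$\|u(\hat E)-(u\circ V_\ve)(\hat X)\|\le C\theta^2$.
\item[(W4)] For $f\in S^2$,
$\|f(\hat X)\xi\|\le C(\|\xi\|+\||\hat X|^2\xi\|)$. By ellipticity,
$\||\hat X|^2\xi\|\le C(\|\xi\|+\|\hat E\xi\|)$.
\item[(W5)] For real $h\in S^0$ and bounded $s$, the vector
$\e^{-ish(\hat X)/\theta}\varphi$ lies within $O(\sqrt\theta)$ of a Gaussian unit
vector. The Wigner function of the latter has centre $\Phi_s^h(x_0)$ and
covariance $\frac\theta2MM^T$, where $M=D\Phi^h_s(x_0)$.
\end{itemize}
Real Weyl symbols with bounded derivatives of order $\ge2$, such as those of
$\hat H$ and $\hat E$, define essentially self-adjoint operators whose unitary
groups preserve the Schwartz space. Bounded functions of the elliptic operator
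$\hat E$ preserve it too.

Suppose that $\nabla f\in S^0$. Then $f(x')-f(x)=g(x')\cdot(x'-x)$ with $g$
bounded in $S^0$, uniformly in $x$. By (W1), (W2) and
$\|(\hat X-x)\xi\|\ge\sqrt\theta\|\xi\|$,
\begin{equation}\label{lip}
\|(f(\hat X)-f(x))\xi\|\le C\|(\hat X-x)\xi\|\ .
\end{equation}
Now let $h$ be real with bounded derivatives of order $\ge2$. Subtract the
classical equations of motion from the Heisenberg equations, apply \eqref{lip} to
$\nabla h$ or $\nabla V$, and use Gronwall's lemma, in the spirit of
\cite{Hepp,GP}. This gives
\begin{align}
\|(\hat X-\Phi_s^h(x))\,\e^{-ish(\hat X)/\theta}\xi\|
&\le\e^{C|s|}\,\|(\hat X-x)\xi\|,\label{gron1}\\
\|(\hat r-r(t))\,\hat U_t\xi\|
&\le\e^{C(1+\theta/\hbar)|t|}\,\|(\hat r-r_0)\xi\|\ .\label{gron2}
\end{align}

\subsection{Energy distribution of a coherent state}

To prove \eqref{clt} we derive a differential equation for $G$, as in
Tikhomirov's approach to the central limit theorem \cite{Tik}. Put
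\[
\hat D=\frac{\hat E-E_\ve}{\sqrt\theta},\qquad g=\nabla V_\ve(x_0),\qquad
\hat B=\frac{(g-iJg)\cdot(\hat X-x_0)}{2\sqrt\theta}\ .
\]
Then $\hat B\varphi=0$ and $\hat B+\hat B^\dag=g\cdot(\hat X-x_0)/\sqrt\theta$.
The Taylor remainder of $V_\ve$ at $x_0$ is a quadratic form in $x-x_0$ with
coefficients in $S^0$. By (W1) and (W2), its quantisation maps $\varphi$ to a
vector of norm $O(\theta)$. Therefore
$\hat D\varphi=\hat B^\dag\varphi+O(\sqrt\theta)$; in particular
$\|(\hat E-E_\ve)\varphi\|=O(\sqrt\theta)$.

Next, $[\hat B,\hat D]=b(\hat X)$, where
$b=\frac i2(g-iJg)\cdot J\nabla V_\ve$ satisfies $b(x_0)=\sigma^2$. Hence
\[
\frac{\dd G}{\dd u}=i\la\varphi,[\hat B,\e^{iu\hat D}]\varphi\ra+O(\sqrt\theta)
=-\int_0^u\la\varphi,\e^{i(u-v)\hat D}\,b(\hat X)\,\e^{iv\hat D}\varphi\ra\,\dd v
+O(\sqrt\theta)\ .
\]
For $0\le v\le u\le1/\sqrt\theta$, \eqref{gron1} and \eqref{lip} allow us to
replace $b(\hat X)$ by the number
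$b(\Phi^{V_\ve}_{-v\sqrt\theta}(x_0))=\sigma^2+O(v\sqrt\theta)$, with an error
$O(\sqrt\theta)$. So
\[
\frac{\dd G}{\dd u}=-m(u)\,G(u)+O\big(\sqrt\theta(1+u)\big),\qquad
m(u)=\sigma^2u+O(\sqrt\theta\,u^2)\ .
\]
For a small $c$ we have ${\rm Re}\,m(u)\ge\sigma^2u/2$ on
$0\le u\le c/\sqrt\theta$. The function $\e^{-\sigma^2u^2/2}$ solves the same
equation up to $O(\sqrt\theta)$, with the same initial value. Thus
\[
\big|G(u)-\e^{-\sigma^2u^2/2}\big|
\le C\sqrt\theta\int_0^u(1+v)\,\e^{-\sigma^2(u^2-v^2)/4}\,\dd v
\le C\sqrt\theta\ .
\]
Negative $u$ follow by complex conjugation, and \eqref{clt} is proved.

Esseen's inequality \cite{Ess} states that a distribution with characteristic
function $G$ gives mass at most $CU^{-1}\int_{-U}^U|G(u)|\dd u$ to any interval of
length $1/U$. With $U=\min(\sqrt\theta/|I|,c/\sqrt\theta)$, \eqref{clt} yields
\eqref{conc}.

\subsection{Time averages}

For a self-adjoint operator $\hat A$ and $L>0$,
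\begin{equation}\label{wiener}
\frac1L\int_0^L|\la\eta,\e^{is\hat A}\varphi\ra|^2\,\dd s
\le C\|\eta\|^2\sup_{|I|=1/L}\|1_I(\hat A)\varphi\|^2\ .
\end{equation}
The argument is that of Strichartz and Last \cite{Last}. Let
$\varrho(I)=\la\eta,1_I(\hat A)\varphi\ra$, and partition $\RI$ into intervals
$I_j$ of length $1/L$. Majorise the indicator function of $[0,L]$ by
$\e^{1-s^2/L^2}$. The left-hand side of \eqref{wiener} is then at most
\[
C\iint\e^{-L^2(\lambda-\lambda')^2/4}\,
\dd|\varrho|(\lambda)\,\dd|\varrho|(\lambda')
\le C\sum_j|\varrho|(I_j)^2
\le C\sum_j\|1_{I_j}(\hat A)\eta\|^2\,\|1_{I_j}(\hat A)\varphi\|^2\ ,
\]
which gives \eqref{wiener}.

\end{document}
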